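\documentclass[a4paper,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}
\newenvironment{iiv}{\begin{enumerate}[{\rm (i)}]}{\end{enumerate}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{I}}
\def\Ran{\operatorname{Ran}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\cR{\mathcal{R}}
\def\Cc{\mathrm{C}_{\mathrm{c}}^\infty}

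\begin{document}

\title[Orthogonal dynamics for singular interactions]{A Desch--Schappacher Approach to the Mori--Zwanzig Orthogonal Dynamics for Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orthogonal dynamics of the Mori--Zwanzig formalism is well-posed for Zwanzig's projection in two classes of particle systems with singular interactions. The first class consists of hard spheres on a torus, with finitely many diameters excluded. The resolved variables may be the hydrodynamic cell variables, or the positions and velocities of any number of spheres that always leave room for the others. Here the orthogonal dynamics is obtained from a Desch--Schappacher type series that converges in a weaker norm. The second class consists of Galilei invariant systems with one tagged particle and with no restriction on the singularities of the interaction. For Lennard-Jones and repulsive Coulomb forces this yields a rigorous derivation of Zwanzig's nonlinear generalized Langevin equation.
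\end{abstract}
\maketitle

\section*{Introduction}
\noindent The projection method of Zwanzig \cite{Zw} and Mori \cite{Mo} rewrites the motion of a few resolved variables of a large mechanical system as an equation with memory and noise. It underlies much of nonequilibrium statistical mechanics, see Grabert \cite{Gr}, the optimal prediction method of Chorin, Hald and Kupferman \cite{CHK}, and molecular coarse-graining, see Hij\'on, Espa\~nol, Vanden-Eijnden and Delgado-Buscalioni \cite{HEVD}. Let $L$ be the Liouville operator, $P$ an orthogonal projection and $Q=\Id-P$. Both memory and noise are defined through the \emph{orthogonal dynamics}
\[
u'(t)=QLu(t),\qquad u(0)\in\ker P.
\]
For Mori's projection, which has finite rank, this equation is well understood, see Givon, Hald and Kupferman \cite{GHK}, Zhu, Dominy and Venturi \cite{ZDV}, and Widder, Zimmer and Schilling \cite{WZS}. Zwanzig's projection is the conditional expectation given the resolved variables, and then $PL$ is typically unbounded.

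\medskip\noindent For this projection Givon, Hald and Kupferman \cite{GHK} constructed weak solutions, but did not prove uniqueness. Widder and Schilling \cite{WS} state well-posedness and the validity of the Dyson identity as open problems, and they name the Desch--Schappacher theorem as a possible tool. Widder has since given another existence proof for weak solutions \cite{W1}, and has proved existence and uniqueness on Gaussian spaces for bounded vector fields \cite{W2}. The latter is the closest result known to us. It does not apply to the standard models of a fluid, in which the forces are unbounded or even impulsive. These models are the subject of the present paper.

\medskip\noindent Our method comes from the extension of the Desch--Schappacher theorem \cite{DS} by Budde and Farkas. We recall their result \cite[Thm.~3.1]{BF}.

\begin{theorem*}
Let $A$ generate a $\tau$-bi-continuous semigroup $(T(t))_{t\geq0}$ on a Banach space $X$, where $\tau$ is given by a family $\mathscr P$ of seminorms. Let $B:X\to X_{-1}$ be continuous both for the norms and for the topologies $\tau$, $\tau_{-1}$. For norm-bounded $\tau$-continuous $f:[0,t_0]\to X$ put $If:=\int_0^{t_0}T_{-1}(t_0-r)Bf(r)\,\dd r$, and suppose that
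\begin{abc}
\item $I$ takes values in $X$,
\item to each $p\in\mathscr P$ and $\varepsilon>0$ there correspond $q\in\mathscr P$ and $K>0$ with $p(If)\leq K\sup_rq(f(r))+\varepsilon\|f\|_\infty$ for all $f$,
\item $\|I\|<\frac12$.
\end{abc}
Then the part of $A_{-1}+B$ in $X$ generates a $\tau$-bi-continuous semigroup.
\end{theorem*}

\noindent We take two ideas from this theorem. The perturbation acts into the extrapolation space, and its Volterra operator is estimated in weaker seminorms, which may differ on the two sides of the inequality. For hard spheres the perturbation is a collision operator. As velocities are unbounded, we have no analogue of condition (c), so the theorem itself cannot be applied. We sum the Neumann series along a scale of weaker norms instead, as in Ovsyannikov's method \cite{Ov} and its use in kinetic theory \cite{Uk}. The bound in the original norm then comes from skew-symmetry.

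\medskip\noindent Section \ref{sec:pre} places the orthogonal dynamics in the extrapolation space, and Section \ref{sec:abs} contains the abstract generation result, Theorem \ref{thm:abs}. In Section \ref{sec:hs} we apply it to hard spheres, both for tagged spheres and for hydrodynamic variables, see Theorem \ref{thm:hs}. Section \ref{sec:tag} treats one tagged particle under an arbitrary Galilei invariant interaction, see Theorem \ref{thm:tag}. There we again work in the extrapolation space, but use symmetry in place of the Volterra estimate. In Section \ref{sec:gle} the variation of parameters formula is turned into the generalized Langevin equation, see Theorem \ref{thm:gle}. All results concern finitely many particles in the canonical ensemble, and the constants depend on their number. We do not treat several tagged particles interacting through soft singular potentials.

\section{Preliminaries}\label{sec:pre}
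\subsection{The extrapolation space}
Let $L$ be a skew-adjoint operator on a separable complex Hilbert space $X$, and let $(T(t))_{t\in\RR}$ be the unitary group it generates. The extrapolation space $X_{-1}$ is the completion of $X$ for the norm $\|f\|_{-1}:=\|(1-L)^{-1}f\|$, see \cite[Sect.~II.5a]{EN}. We identify it with the antidual of $D(L)$. The group extends to a group $(T_{-1}(t))_{t\in\RR}$ on $X_{-1}$, whose generator $L_{-1}:X\to X_{-1}$ satisfies $\langle L_{-1}g,\psi\rangle=-\langle g,L\psi\rangle$. A vector $g\in X$ lies in $D(L)$ if and only if $L_{-1}g\in X$. We write
\[
(T*h)(t):=\int_0^tT_{-1}(t-r)h(r)\,\dd r .
\]
Integration by parts gives $L_{-1}(T*h)=T_{-1}(\cdot)h(0)-h+T*h'$. Hence
\begin{equation}\label{eq:conv}
h\mapsto T*h\quad\text{is bounded from }\mathrm C^1([0,t_0];X_{-1})\text{ to }\mathrm C([0,t_0];X).
\end{equation}

\subsection{The orthogonal dynamics}
Let $P$ be an orthogonal projection, $Q:=\Id-P$ and $Y:=\ker P$. The operator
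\[
L_Q\psi:=QL\psi,\qquad D(L_Q):=D(L)\cap Y,
\]
is skew-symmetric in $Y$. Let $\cR$ be the closure of $\Ran P$ in $X_{-1}$.

\begin{lemma}\label{lem:basic}
The space $\cR$ is the annihilator of $D(L_Q)$ in $X_{-1}$. In particular, $L_Q$ is densely defined if and only if $\cR\cap Y=\{0\}$. In that case $G:=-L_Q^*$ has the following properties.
\begin{abc}
\item For $f,g\in Y$ one has $g\in D(G)$ and $Gg=f$ if and only if $f-L_{-1}g\in\cR$.
\item The operator $QL$ is closable, and $G$ is the part of its closure in $Y$.
\item Some restriction $G_0$ of $G$ generates a contraction semigroup on $Y$.
\end{abc}
\end{lemma}

\begin{proof}
The annihilator of $\Ran P$ in $D(L)$ is $D(L_Q)$, so the first assertions follow from the bipolar theorem. Both conditions in (a) say that $\langle f,\psi\rangle=-\langle g,L\psi\rangle$ for all $\psi\in D(L_Q)$. For (b) note that $(QL)^*=-LQ$ has the dense domain $\Ran P\oplus D(L_Q)$, and take adjoints once more. For (c) let $G_0$ be the restriction of $G$ to $D(\overline{L_Q})+\ker(1+G)$. If $g=g_0+g_1$ is decomposed accordingly, then $\Re\langle Gg,g\rangle=-\|g_1\|^2$. Moreover, $\Ran(1-G_0)=\Ran(1-\overline{L_Q})\oplus\ker(1+G)=Y$. The Lumer--Phillips theorem applies.
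\end{proof}

A \emph{mild solution} with initial value $f$ is a continuous $Y$-valued function $u$ such that $u(t)=f+G\int_0^tu(r)\,\dd r$. Thus $QL$ is read as its closure, as in \cite{WZS}. Equivalently, $u$ is a weak solution, in the sense that $\frac{\dd}{\dd t}\langle u,\psi\rangle=-\langle u,L\psi\rangle$ for all $\psi\in D(L_Q)$.

\begin{definition}
The orthogonal dynamics is \emph{well-posed} if $L_Q$ is densely defined and essentially skew-adjoint in $Y$.
\end{definition}

In this case $G=\overline{L_Q}$ generates a unitary group $(S(t))_{t\in\RR}$ on $Y$, and $S(\cdot)f$ is the only mild solution with initial value $f$.

\section{An abstract generation result}\label{sec:abs}
Suppose for a moment that $\widehat L$ is an operator in $\Ran P$, and put $K:=L_{-1}-\widehat L$ on $\Ran P$. Formally $Q(L_{-1}-KP)=QLQ$. So the orthogonal dynamics is a quotient of the dynamics generated by $L_{-1}-KP$, and the choice of $\widehat L$ is ours. If $\widehat L$ is chosen well, then $KP$ is a perturbation of Desch--Schappacher type. We impose our hypotheses directly on its Volterra operator $Vk=T*Kk$.

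\begin{assumption}\label{ass:scale}
For $0\leq\delta\leq\frac12$ let $(X^\delta,p_\delta)$ be separable Banach spaces with $X^0=X$, $p_0=\|\cdot\|$, and with $X^\delta\subseteq X^{\delta'}$, $p_{\delta'}\leq p_\delta$ for $\delta<\delta'$. The projection $P$ extends consistently to uniformly bounded projections on these spaces.
\end{assumption}

\begin{definition}\label{def:adm}
We call $P$ \emph{admissible} for $(T(t))_{t\geq0}$ if there is a linear operator $V$ with the following properties.
\begin{iiv}
\item For $\delta<\delta'$ it maps bounded measurable functions $k:[0,1]\to PX^\delta$ to bounded measurable functions $[0,1]\to X^{\delta'}$, and
\[
p_{\delta'}(Vk(t))^2\leq\frac{C}{\delta'-\delta}\int_0^tp_\delta(k(r))^2\,\dd r,\qquad t\in[0,1],
\]
where $C$ does not depend on $\delta,\delta',k,t$.
\item There is a dense subspace $\mathcal D\subseteq\Ran P$ such that for every polynomial $h$ with coefficients in $\mathcal D$ one has $T*h=k+Vk$ on $[0,1]$ for some bounded measurable $k:[0,1]\to\Ran P$.
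\end{iiv}
\end{definition}

\begin{theorem}\label{thm:abs}
Let Assumption \ref{ass:scale} hold. Suppose that $L_Q$ is densely defined and that $P$ is admissible for $(T(t))_{t\geq0}$ and for $(T(-t))_{t\geq0}$. Then the orthogonal dynamics is well-posed. Moreover, there is $t_0>0$ such that
\begin{equation}\label{eq:series}
S(t)f=Q\sum_{j=0}^\infty\bigl((-VP)^jT(\cdot)f\bigr)(t),\qquad f\in Y,\ t\in[0,t_0],
\end{equation}
where the series converges in $X^{1/2}$.
\end{theorem}

\begin{proof}
Put $W:=VP$. This operator satisfies the estimate in (i) with some constant $C_1$. Let $w:[0,1]\to X$ be bounded and measurable. We apply the estimate $j$ times, raising $\delta$ by $1/(2j)$ each time, and obtain
\[
p_{1/2}(W^jw(t))^2\leq(2jC_1)^j\frac{t^j}{j!}\sup_{r\leq t}\|w(r)\|^2\leq(2\ee C_1t)^j\sup_{r\leq t}\|w(r)\|^2 .
\]
With $t_0:=\min\{1,(8\ee C_1)^{-1}\}$ this gives
\begin{equation}\label{eq:iter}
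p_{1/2}(W^jw(t))\leq2^{-j}\sup_{r\leq t_0}\|w(r)\|,\qquad t\in[0,t_0].
\end{equation}
So the right-hand side of \eqref{eq:series} is well defined. We denote it by $\Sigma(t)f$ and note that $\Sigma(t):Y\to X^{1/2}$ is bounded.

We claim that every $u\in\mathrm C^2([0,t_0];Y)$ with $u'=Gu$ and $u(0)=f$ equals $\Sigma(\cdot)f$. By Lemma \ref{lem:basic}, the function $h:=u'-L_{-1}u$ belongs to $\mathrm C^1([0,t_0];\cR)$, and $u=T(\cdot)f+T*h$. Choose polynomials $h_m$ with coefficients in $\mathcal D$ that converge to $h$ in this space, and put $u_m:=T(\cdot)f+T*h_m$. By \eqref{eq:conv} we have $u_m\to u$ uniformly in $X$. In particular, $Pu_m\to0$ uniformly.

Let $k_m$ correspond to $h_m$ as in (ii). The function $w_m:=u_m-k_m=T(\cdot)f+Vk_m$ is bounded in $X$, and $k_m=Pu_m-Pw_m$. Therefore
\[
w_m=T(\cdot)f+WPu_m-Ww_m .
\]
We iterate this identity. The remainder $(-W)^jw_m$ tends to zero in $X^{1/2}$ by \eqref{eq:iter}. Since $Qu_m=Qw_m$, we arrive at
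\[
Qu_m=\Sigma(\cdot)f-Q\sum_{j=1}^\infty(-W)^jPu_m .
\]
By \eqref{eq:iter} the last term tends to zero in $X^{1/2}$ as $m\to\infty$. This proves the claim.

Now let $u$ be a mild solution with initial value $0$. Integrating it twice from $0$, we obtain a $\mathrm C^2$ solution with initial value $0$, because $G$ is closed. By the claim, $u=0$ on $[0,t_0]$. If $Gg=g$, this applies to $u(t)=\ee^tg-\ee^{tG_0}g$ with $G_0$ from Lemma \ref{lem:basic}. Hence $\ee^{t_0}\|g\|\leq\|g\|$, and $g=0$. The same argument for $-L$ gives $\ker(1+G)=\{0\}$. So $L_Q$ is essentially skew-adjoint. Finally, the claim yields \eqref{eq:series} for $f\in D(G^2)$, and the general case follows by density.
\end{proof}

\section{Hard spheres}\label{sec:hs}
Let $d,N\geq2$, $0<\sigma<\frac12$ and $\TT:=\RR^d/\ZZ^d$. We consider $N$ spheres of diameter $\sigma$ and mass one, with configuration space
\[
\Omega:=\{q\in\TT^N:\ \dist(q_i,q_j)>\sigma\text{ for all }i<j\}\neq\emptyset .
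\]
Let $H:=|v|^2/2$, let $\mu$ be the probability measure proportional to $\ee^{-H}\dd q\,\dd v$ on $\Omega\times\RR^{dN}$, and put $X:=\mathrm L^2(\mu)$. The spheres move freely between elastic collisions. Almost every trajectory exists for all times, has only binary non-grazing collisions, and has finitely many of them in bounded intervals. The resulting flow $\Phi_t$ preserves $H$ and $\mu$, see \cite{Al} and \cite[Chapter~4]{CIP}. We put $T(t)f:=f\circ\Phi_t$.

\subsection{The resolved variables}
Let $P$ be the conditional expectation given a variable $A$ of one of the following two types.

\medskip\noindent\textbf{(I) Tagged spheres.} Let $1\leq n<N$ and $A:=(\hat q,\hat v):=(q_1,\dots,q_n,v_1,\dots,v_n)$. Write $q=(\hat q,\tilde q)$, and let $Z(\hat q)$ be the volume of $\{\tilde q:(\hat q,\tilde q)\in\Omega\}$. We assume that
\begin{equation}\label{eq:room}
Z(\hat q)\geq Z_0>0\quad\text{whenever the $n$ tagged spheres are disjoint.}
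\end{equation}

\noindent\textbf{(II) Cell variables.} Divide $\TT$ into $l^d$ congruent cubes, and let $\chi(q)$ be the list of the cubes that contain $q_1,\dots,q_N$. Let $A:=\alpha(\chi(q),v)$, where $\alpha$ is any Borel map into a Euclidean space such that $H$ is a function of $A$. The main example is the list of the mass, the momentum and the energy in each cube. This is the projection of nonlinear fluctuating hydrodynamics.

\begin{remark}
Inserting the untagged spheres one at a time shows that \eqref{eq:room} holds for every $n$ if a ball of radius $\sigma$ has volume less than $1/(N-1)$. It also holds if $\TT$ contains $N+3^dn$ points with mutual distances at least $\sigma'\in(\sigma,1)$. Indeed, at most $3^d$ of these points are closer than $\sigma'$ to a given tagged centre. The untagged spheres can be placed anywhere within $(\sigma'-\sigma)/2$ of distinct remaining points. So for fixed $n$ and large systems \eqref{eq:room} holds at every density below close packing.
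\end{remark}

We call $\sigma$ \emph{exceptional} if there are $q\in\TT^N$ and weights $w_{ij}\geq0$, not all zero and supported on the pairs with $\dist(q_i,q_j)=\sigma$, such that $\sum w_{ij}\nabla_q\dist(q_i,q_j)=0$. Such balanced configurations appear in the Morse theory of Baryshnikov, Bubenik and Kahle \cite{BBK}.

\begin{lemma}\label{lem:finite}
For given $d$ and $N$ only finitely many $\sigma$ are exceptional.
\end{lemma}

\begin{proof}
Represent $q$ in $[0,1)^{dN}$. Each contact is an equation $f(q)=\sigma^2$, where $f$ is one of the finitely many convex functions $|q_i-q_j+m|^2$ with $m\in\{-1,0,1\}^d$. Let $\mathcal S$ be the set of those with positive weight, and normalize the weights to have sum one. The convex function $\sum_{f\in\mathcal S}w_ff$ has a critical point at $q$, so its minimum on $\RR^{dN}$ is $\sigma^2$. Consequently $\sigma^2=\min_{\RR^{dN}}\max_{f\in\mathcal S}f$. Thus $\mathcal S$ determines $\sigma$.
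\end{proof}

\begin{theorem}\label{thm:hs}
Suppose that $\sigma$ is not exceptional, and let $P$ be of type {\rm(I)} or {\rm(II)}. Then the orthogonal dynamics is well-posed. For small times it is given by \eqref{eq:series}, with $V$ as in \eqref{eq:V} below.
\end{theorem}

\subsection{Events}
In case (I) an \emph{event} is a collision between a tagged and an untagged sphere. In case (II) it is any collision, or the passage of a centre through a face of a cube. On almost every trajectory the events are isolated and occur one at a time. Between them $A$ evolves autonomously under a flow $\widehat\Phi$. This is the flow of $n$ hard spheres in case (I), and the identity in case (II).

To each event we attach its normal speed $\omega$. For a collision of the spheres $i,j$ it is $\omega:=|(v_i-v_j)\cdot\nu|$, where $\nu$ is the unit vector from $q_i$ to $q_j$. For a passage of the sphere $i$ through a face orthogonal to the $e$-th axis it is $\omega:=|v_i^e|$.

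Let $\Gamma^-$ and $\Gamma^+$ be the sets of states immediately before and after an event. On them $\chi$ is understood as a one-sided limit. In the coordinates given by the last event and the time elapsed since, $\mu$ has the form $\omega\,\dd\varsigma\,\dd r$. Here $\varsigma$ is, on each event hypersurface of $\overline\Omega$, a constant times the product of surface measure and $\ee^{-H}\dd v$. This is the special flow representation of \cite[Chapter~4]{CIP}, with the faces added to the cross-section in case (II). Together with the invariance of $\mu$ it gives the usual flux formula
\begin{equation}\label{eq:flux}
\int\sum_{r\in E_t(z)}F(r,\Phi_{r\pm}z)\,\dd\mu(z)=\int_0^t\int_{\Gamma^\pm}F(r,\cdot)\,\omega\,\dd\varsigma\,\dd r
\end{equation}
for Borel $F\geq0$, where $E_t(z)$ is the set of event times in $(0,t)$.

We do not need to bound the number of events. It suffices to bound the sum of their speeds, and this follows from a virial argument. For estimates of this kind in the whole space see Illner \cite{Il} and Serre \cite{Se}.

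\begin{lemma}\label{lem:virial}
If $\sigma$ is not exceptional, then $\sum_{r\in E_1(z)}\omega_r\leq C(1+H(z))$ for almost every $z$.
\end{lemma}

\begin{proof}
By Gordan's theorem of the alternative, for each $q\in\overline\Omega$ there is $b\in\RR^{dN}$ with $(b_j-b_i)\cdot\nu>1$ for all pairs in contact at $q$. The same vector works at all nearby points. A partition of unity gives a smooth vector field $b$ on $\TT^N$ such that $(b_j(q)-b_i(q))\cdot\nu\geq1$ at every contact in $\overline\Omega$.

Consider $b(q)\cdot v$ along a trajectory. It is bounded by $C|v|$, and between collisions its derivative is bounded by $C|v|^2$. A collision changes $(v_i,v_j)$ to $(v_i-\omega\nu,v_j+\omega\nu)$, so it increases $b(q)\cdot v$ by at least $\omega$. Hence the sum of $\omega$ over all collisions in $(0,1)$ is at most $C(|v|+|v|^2)$.

For the passages consider $\{lq_i^e\}\,v_i^e$, where the braces denote the fractional part. This function is bounded by $|v|$, and between events its derivative is $l(v_i^e)^2$. It jumps by $-|v_i^e|$ at each passage of the corresponding type, and by at most $\omega$ in modulus at a collision. So the sum of $\omega$ over these passages is at most $C(|v|+|v|^2)$ as well.
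\end{proof}

\subsection{Admissibility}
For $0\leq\delta\leq\frac12$ let $X^\delta:=\mathrm L^2(\ee^{-\delta H}\mu)$, with its norm $p_\delta$. We regard the elements of $PX^\delta$ as functions of $A$.

\begin{lemma}\label{lem:scale}
Assumption \ref{ass:scale} holds, and $L_Q$ is densely defined. Moreover, uniformly in $\delta$,
\begin{equation}\label{eq:trace}
\int_{\Gamma^\pm}|\varphi(A)|^2\ee^{-\delta H}\,\dd\varsigma\leq Cp_\delta(\varphi)^2,\qquad\varphi\in PX^\delta .
\end{equation}
\end{lemma}

\begin{proof}
In case (II) the projection $P$ commutes with functions of $H$, so it is contractive on each $X^\delta$. In case (I) let $\widetilde H$ be the energy of the untagged spheres. It is independent of $A$, and $H-\widetilde H$ is a function of $A$. From $|Pf|^2\leq P(|f|^2\ee^{-\delta\widetilde H})\,\EE\ee^{\delta\widetilde H}$ we get $p_\delta(Pf)^2\leq\EE\ee^{\widetilde H/2}\,p_\delta(f)^2$. The expectation on the right is finite.

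We turn to \eqref{eq:trace}. In case (I), a contact of a tagged sphere $i$ with an untagged sphere $j$ is parametrized by $q_j=q_i+\sigma\nu$. Integration over $\nu$ and over the other untagged positions bounds the left-hand side by
\[
C\int|\varphi(\hat q,\hat v)|^2\ee^{-(1+\delta)H}\,\dd\hat q\,\dd v,
\]
where $\hat q$ runs over the configurations of disjoint tagged spheres. Up to a constant, $p_\delta(\varphi)^2$ is the same integral with the extra factor $Z(\hat q)\geq Z_0$. In case (II) call a value $\chi_0$ of $\chi$ proper if $\Omega\cap\{\chi=\chi_0\}$ has positive volume. Only proper values occur on $\Gamma^\pm$, up to a $\varsigma$-null set. The event hypersurfaces have finite area, so the left-hand side of \eqref{eq:trace} is at most
\[
C\sum_{\chi_0\text{ proper}}\int|\varphi(\alpha(\chi_0,v))|^2\ee^{-(1+\delta)H}\,\dd v .
\]
The sum is finite in length, so this is at most $Cp_\delta(\varphi)^2$.

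To prove density, let $\Omega^\circ$ be $\Omega$ in case (I). In case (II) let it be $\Omega$ without the configurations that have a centre on a face. Choose $\theta_j\in\Cc(\Omega^\circ)$ with $0\leq\theta_j\uparrow1$. For $f\in\Cc(\Omega^\circ\times\RR^{dN})$ and large $j$ put
\[
f_j:=f-\theta_j\,\frac{Pf}{P\theta_j}.
\]
In case (I) the factor $Z$ cancels in the quotient. The remaining denominator $\int\theta_j\,\dd\tilde q$ is smooth and increases to $Z$, so it eventually exceeds $Z_0/2$ on the compact support of $Pf$. Hence $f_j\in\Cc(\Omega\times\RR^{dN})$. In case (II) we have $P\theta_j\to1$ uniformly. The quotient is then a bounded function of $(\chi(q),v)$ that vanishes for large $H$, and it is constant along trajectories while $\theta_j\neq0$. In both cases $f_j\in D(L)$, $Pf_j=0$, and $f_j\to Qf$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hs}]
Write $A_r:=A(\Phi_rz)$. For a function $k$ of time and of $A$ define
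\begin{equation}\label{eq:V}
(Vk)(t)(z):=\sum_{r\in E_t(z)}\bigl(k(t-r,A_{r+})-k(t-r,A_{r-})\bigr).
\end{equation}
By \eqref{eq:flux} and \eqref{eq:trace}, changing $k$ on a null set changes $Vk(t)$ only on a null set. The Cauchy--Schwarz inequality and Lemma \ref{lem:virial} give, for $t\leq1$,
\[
|(Vk)(t)(z)|^2\leq C(1+H(z))\sum_\pm\sum_{r\in E_t(z)}\frac{|k(t-r,A_{r\pm})|^2}{\omega_r}.
\]
We multiply by $\ee^{-\delta'H}$, use $(1+H)\ee^{-\delta'H}\leq2(\delta'-\delta)^{-1}\ee^{-\delta H}$, and integrate. Since $H$ is conserved, \eqref{eq:flux} applies, and its factor $\omega$ cancels the denominator. By \eqref{eq:trace} we obtain
\[
p_{\delta'}(Vk(t))^2\leq\frac C{\delta'-\delta}\sum_\pm\int_0^t\!\int_{\Gamma^\pm}|k(t-r,A)|^2\ee^{-\delta H}\,\dd\varsigma\,\dd r\leq\frac{C'}{\delta'-\delta}\int_0^tp_\delta(k(r))^2\,\dd r .
\]
This is property (i) of Definition \ref{def:adm}.

For (ii) let $\mathcal D$ consist of the bounded Borel functions of $A$. Given a polynomial $h$ with coefficients in $\mathcal D$, put
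\[
k(t,A):=\int_0^th(t-r,\widehat\Phi_rA)\,\dd r .
\]
This function is bounded for $t\leq1$. By \eqref{eq:flux} and \eqref{eq:trace}, for almost every $z$ all the points $A_{r\pm}$ avoid the null set on which $\widehat\Phi$ is not globally defined. Between events the function $r\mapsto k(t-r,A_r)$ is absolutely continuous with derivative $-h(t-r,A_r)$. It equals $k(t,A_0)$ at $r=0$, it vanishes at $r=t$, and its jumps add up to $(Vk)(t)(z)$. Therefore
\[
(T*h)(t)(z)=\int_0^th(t-r,A_r)\,\dd r=k(t,A_0)+(Vk)(t)(z).
\]
So $P$ is admissible for $(T(t))_{t\geq0}$.

The reflection $v\mapsto-v$ preserves each $p_\delta$, turns $T(t)$ into $T(-t)$, and turns $P$ into a projection of the same type. Hence $P$ is admissible for $(T(-t))_{t\geq0}$ as well. Lemma \ref{lem:scale} and Theorem \ref{thm:abs} complete the proof.
\end{proof}

\begin{remark}
If $\widehat L$ generates the Koopman group of $\widehat\Phi$, then $h=k'-\widehat Lk$ in the preceding proof. For regular $k$ this gives $Vk=T*(L_{-1}-\widehat L)k$. In case (I) the operator $L_{-1}-\widehat L$ is a sum of the binary collision operators of kinetic theory \cite{EDHL}, and \eqref{eq:series} is an expansion in collisions with the untagged spheres.
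\end{remark}

\section{A tagged particle with arbitrary interactions}\label{sec:tag}
Let $N\geq2$ particles with masses $m_1,\dots,m_N$ and total mass $m$ move in $\TT$. Let $U:\TT^N\to(-\infty,\infty]$ be a Borel function with $0<\int\ee^{-U}<\infty$ that is invariant under simultaneous translations of all particles. Let $\mu$ be the probability measure proportional to $\exp(-\sum m_i|v_i|^2/2-U(q))\,\dd q\,\dd v$. Write $v_i=v_i'+c$, where $c$ is the velocity of the centre of mass. Then $q$, $v'$ and $c$ are independent.

\begin{assumption}\label{ass:gal}
The dynamics $\Phi_t$ has the following properties.
\begin{abc}
\item There is a measurable flow $\Phi_t'$ on the pairs $(q,v')$ that preserves their distribution and commutes with translations, and $\Phi_t(q,v'+c)=\Phi'_t(q,v')+(tc,c)$.
\item There is a nonempty, translation invariant, open set $O$ on which $U$ is finite and smooth. On almost every trajectory $q(t)$ is continuous, and Newton's equations hold while $q(t)\in O$.
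\end{abc}
\end{assumption}

This holds, by conservation of energy, if $O=\{U<\infty\}$ is open and $U$ is smooth on $O$ and tends to infinity at $\partial O$. Periodic Lennard-Jones and repulsive Coulomb potentials are examples. It also holds for the hard spheres of Section \ref{sec:hs}, whether or not $\sigma$ is exceptional. Again $X:=\mathrm L^2(\mu)$ and $T(t)f:=f\circ\Phi_t$.

\begin{theorem}\label{thm:tag}
Let Assumption \ref{ass:gal} hold, and let $P$ be the conditional expectation given $(q_1,v_1)$, or given $v_1$. Then the orthogonal dynamics is well-posed.
\end{theorem}

The proof follows the pattern of Friedrichs' mollifier argument \cite{Fr}. We mollify only in the variable $c$, so that no regularity of $\Phi'$ is needed.

\subsection{Reduction to Gaussian variables}
Translations commute with $T(t)$ and $P$. They decompose $X$ into the orthogonal sum of the spaces
\[
X_\xi:=\{f:\ f(q_1+y,\dots,q_N+y,v)=\ee^{\ii\xi\cdot y}f(q,v)\text{ for all }y\},\qquad\xi\in2\pi\ZZ^d .
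\]
A direct sum of essentially skew-adjoint operators is essentially skew-adjoint, so we may work in one space $X_\xi$. The two projections of the theorem agree on $X_0$, and the second one vanishes on the other summands. It therefore suffices to treat the first one. From now on $Y$, $\Ran P$, $\cR$ and $X_{-1}$ refer to $X_\xi$.

The variables $\eta:=\sqrt m\,c$ and $s:=\sqrt{m_1}\,v_1$ are standard Gaussian vectors, and
\[
s=\sqrt a\,\eta+\sqrt{1-a}\,\eta',\qquad a:=m_1/m\in(0,1),
\]
where $\eta'$ is a standard Gaussian vector depending only on $v'$. The range of $P$ consists of the functions $\ee^{\ii\xi\cdot q_1}\varphi(s)$, which we denote by $\varphi$ for short. Let $\varphi_n$ be the component of $\varphi$ in the span of the Hermite polynomials of total degree $n$. Let $\Lambda:=-\Delta_\eta+\eta\cdot\nabla_\eta$ be the number operator in $\eta$, at fixed $(q,v')$. Finally, let $b_n$ be a binomial random variable with parameters $n$ and $a$.

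\begin{lemma}\label{lem:bin}
For every bounded function $F$ and every $\varphi\in\Ran P$ one has $PF(\Lambda)\varphi=\sum_n\EE[F(b_n)]\,\varphi_n$.
\end{lemma}

\begin{proof}
Let $0<r<1$. By Mehler's formula, $r^\Lambda$ replaces $\eta$ by $r\eta+\sqrt{1-r^2}\,\eta''$ and averages over an independent copy $\eta''$ of $\eta$. This substitution turns $s$ into a standard Gaussian vector that has correlation $1-a+ar$ with $s$. Mehler's formula in the variable $s$ gives
\[
Pr^\Lambda\varphi=\sum_n(1-a+ar)^n\varphi_n=\sum_n\EE[r^{b_n}]\,\varphi_n .
\]
Now compare the coefficients of the powers of $r$.
\end{proof}

\begin{lemma}\label{lem:lift}
For $h\in\Ran P$ one has $\sum_n(1+n)^{-1}\|h_n\|^2\leq C\|h\|_{-1}^2$.
\end{lemma}

\begin{proof}
Fix a smooth translation invariant function $\psi(q)$ with support in $O$ and $\int\psi\,\dd\mu=1$. For a polynomial $\varphi$ put $f:=\psi(q)\ee^{\ii\xi\cdot q_1}\varphi(s)$. Then $Pf=\varphi$. By Assumption \ref{ass:gal}(b), $f$ is continuously differentiable along almost every trajectory, with derivative
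\[
\ee^{\ii\xi\cdot q_1}\Bigl(\varphi\sum_iv_i\cdot\nabla_{q_i}\psi+\ii\psi\varphi\,\xi\cdot v_1-m_1^{-1/2}\psi\,\nabla_{q_1}U\cdot\nabla\varphi\Bigr).
\]
The function $\nabla U$ is bounded on the support of $\psi$, and $v_2,\dots,v_N$ are independent of $s$. Hence $f\in D(L)$ and
\[
\|f\|^2+\|Lf\|^2\leq C\bigl(\|\varphi\|^2+\||s|\varphi\|^2+\|\nabla\varphi\|^2\bigr)\leq C'\sum_n(1+n)\|\varphi_n\|^2 .
\]
Since $\langle h,\varphi\rangle=\langle h,f\rangle$, the assertion follows by duality.
\end{proof}

\subsection{The mollifiers}
Put $J_r:=r^\Lambda$ for $0<r<1$. These are self-adjoint contractions, and $J_r\to\Id$ strongly as $r\to1$.

\begin{lemma}\label{lem:moll}
\begin{abc}
\item The operator $J_r$ leaves $D(L)$ invariant and extends to $X_{-1}$. There are operators $C_r$ on $X_\xi$, bounded uniformly in $r$, with $L_{-1}J_rg=J_rL_{-1}g+C_rg$ for $g\in X_\xi$.
\item If $h\in\cR$, then $J_rh\in X_\xi$, and $QJ_rh\to0$ in norm as $r\to1$.
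\end{abc}
\end{lemma}

\begin{proof}
(a) By Assumption \ref{ass:gal}(a) we have $T(t)=\ee^{\ii t\xi\cdot c}\,T'(t)$ on $X_\xi$. Here $T'(t)$ acts only on $(q,v')$ and therefore commutes with $J_r$. In terms of annihilation and creation operators $\eta_e=\partial_e+\partial_e^*$, and
\[
[J_r,\eta_e]=(1-r)(J_r\partial_e-\partial_e^*J_r).
\]
The norm of this operator is at most $2(1-r)\sup_j\sqrt{j+1}\,r^j\leq2$. Consequently $\|[J_r,T(t)]\|\leq C|t|$, with $C$ depending on $\xi$ but not on $r$. For $f\in D(L)$ it follows that $\|(T(t)-\Id)J_rf\|=O(|t|)$. In a reflexive space this Favard condition implies $J_rf\in D(L)$, see \cite[Sect.~II.5b]{EN}. Differentiation at $t=0$ gives $\|[L,J_r]f\|\leq C\|f\|$. The remaining assertions follow by duality and density.

(b) Put $x:=1-a+ar^2$ and $y:=(1-a+ar)^2$. For $h\in\Ran P$, Lemma \ref{lem:bin} gives
\[
\|J_rh\|^2=\sum_nx^n\|h_n\|^2,\qquad\|QJ_rh\|^2=\sum_n(x^n-y^n)\|h_n\|^2 .
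\]
As $x<1$, Lemma \ref{lem:lift} shows that $J_r$ maps $\cR$ boundedly into $X_\xi$. Next, $x-y=a(1-a)(1-r)^2$ and $1-x\geq a(1-r)$. Also $n(n+1)x^{n-1}\leq2\sum_{j\geq1}jx^{j-1}=2(1-x)^{-2}$. Therefore
\[
(n+1)(x^n-y^n)\leq n(n+1)x^{n-1}(x-y)\leq\frac{2(1-a)}a .
\]
By Lemma \ref{lem:lift} the operators $QJ_r:\cR\to X_\xi$ are bounded uniformly in $r$. They converge to $0$ on the dense subspace $\Ran P$, and hence on all of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tag}]
If $g\in\cR\cap Y$, then $g=\lim_{r\to1}QJ_rg=0$. By Lemma \ref{lem:basic}, $L_Q$ is densely defined. Suppose that $Gg=\lambda g$ with $\lambda\in\RR$. Then $\lambda g=L_{-1}g+h$ for some $h\in\cR$, and Lemma \ref{lem:moll} yields
\[
L_{-1}J_rg=\lambda J_rg-J_rh+C_rg\in X_\xi .
\]
Thus $J_rg\in D(L)$ and $\Re\langle LJ_rg,J_rg\rangle=0$. Since $g\in Y$, we have $\langle J_rh,J_rg\rangle=\langle QJ_{r^2}h,g\rangle$. It follows that
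\[
|\lambda|\,\|J_rg\|^2\leq|\langle QJ_{r^2}h,g\rangle|+C\|g\|^2 .
\]
Letting $r\to1$ we get $|\lambda|\|g\|^2\leq C\|g\|^2$. So $\ker(\lambda-G)=\{0\}$ for $|\lambda|>C$, and both deficiency indices of $L_Q$ vanish.
\end{proof}

\section{The generalized Langevin equation}\label{sec:gle}
We keep the setting of Section \ref{sec:tag}. In addition we assume that almost every trajectory stays in $O$, and that the force $F:=-\nabla_{q_1}U$ on the tagged particle is square integrable. Lennard-Jones and repulsive Coulomb systems have these properties.

We work in $X_0$, where $\Lambda$ commutes with $T(t)$. For polynomials $\varphi$ we now have $\varphi\in D(L)$ and $L\varphi=m_1^{-1/2}F\cdot\nabla\varphi$. As $F$ is independent of $s$, this extends to all $\varphi$ with $\sum n\|\varphi_n\|^2<\infty$. The components $F_j$ depend only on the relative positions, and $\EE F_j=m_1\langle Lv_1^j,1\rangle=0$. Hence $F_j\in Y$ and $\Lambda F_j=0$.

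For $g\in Y$ we define a formal Hermite series $Bg$ by requiring that $\langle Bg,\varphi\rangle=\langle g,L\varphi\rangle$ for all polynomials $\varphi$. For $g\in D(L_Q)$ this gives $Bg=-PLg$. In general, in the sense of distributions,
\begin{equation}\label{eq:B}
Bg=\sum_{i=1}^d\Bigl(v^i-\frac1{m_1}\frac\partial{\partial v^i}\Bigr)\EE[F_ig\mid v_1=v].
\end{equation}
The memory term involves $BS(t)F_j$, so we need to know that this distribution is a function. The next result shows this by a weighted energy estimate, in the spirit of Nelson's commutator theorem \cite{Ne}.

\begin{proposition}\label{prop:reg}
The group $(S(t))_{t\in\RR}$ leaves $Y\cap D(\Lambda^{1/2})$ invariant. For $g$ in this space $BS(t)g\in\Ran P$, and
\[
\|BS(t)g\|\leq C\|(1+\Lambda)^{1/2}S(t)g\|\leq C\ee^{C|t|}\|(1+\Lambda)^{1/2}g\| .
\]
\end{proposition}

\begin{proof}
For $\varepsilon\in[0,1]$ let $\rho(x):=(\varepsilon+(1+x)^{-1})^{-1}$. All constants below are independent of $\varepsilon$. Put
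\[
\|g\|_\rho:=\|\rho(\Lambda)^{1/2}g\|,\qquad[\varphi]^2:=\sum_n\frac{\rho(n)}{1+n}\|\varphi_n\|^2 .
\]
For $n\geq1$ one has $\EE[(1+b_{n-1})^{-1}]\leq(an)^{-1}$, and hence $\EE[\rho(b_{n-1})^{-1}]\leq C/\rho(n)$. The force is independent of the velocities, and $\sum_i\|\partial_i\varphi_n\|^2=n\|\varphi_n\|^2$. So Lemma \ref{lem:bin} gives, for polynomials $\varphi$,
\[
\|\rho(\Lambda)^{-1/2}L\varphi\|^2\leq C\sum_i\|\rho(\Lambda)^{-1/2}\partial_i\varphi\|^2\leq C'\sum_n\frac{1+n}{\rho(n)}\|\varphi_n\|^2 .
\]
By duality we obtain
\begin{equation}\label{eq:first}
[Bg]\leq C\|g\|_\rho .
\end{equation}
For $\varepsilon=0$ this says that $Bg\in\Ran P$ and $\|Bg\|\leq C\|(1+\Lambda)^{1/2}g\|$.

Now let $\varepsilon>0$, so that $\rho$ is bounded. Let $\varphi\in\Ran P$ and $g\in Y$. Since $g$ is orthogonal to every $\varphi_n$, we have $\langle\varphi,\rho(\Lambda)g\rangle=\langle\sum_n(\rho(\Lambda)-\rho(an))\varphi_n,g\rangle$. By Lemma \ref{lem:bin}, functions of $\Lambda$ applied to components of different degrees give orthogonal vectors, and
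\[
|\langle\varphi,\rho(\Lambda)g\rangle|^2\leq\|g\|_\rho^2\sum_n\EE\Bigl[\frac{(\rho(b_n)-\rho(an))^2}{\rho(b_n)}\Bigr]\|\varphi_n\|^2 .
\]
From $\rho(x)\leq1+x$ and
\[
\rho(x)-\rho(y)=\frac{\rho(x)\rho(y)(x-y)}{(1+x)(1+y)}
\]
we see that the expectation is at most
\[
\frac{\rho(an)}{1+an}\,\EE\Bigl[\frac{(b_n-an)^2}{1+b_n}\Bigr].
\]
The last factor is bounded in $n$. Indeed, the event $b_n\geq an/2$ contributes at most $2$, by the formula for the variance. Its complement contributes at most $(an)^2\ee^{-an/8}$, by Chernoff's bound. Since $\rho(an)/(1+an)\leq a^{-1}\rho(n)/(1+n)$, we conclude that
\begin{equation}\label{eq:second}
|\langle\varphi,\rho(\Lambda)g\rangle|\leq C[\varphi]\,\|g\|_\rho .
\end{equation}

For $g\in D(L_Q)$ we have $L_Qg=Lg+Bg$. Moreover $\Re\langle Lg,\rho(\Lambda)g\rangle=0$, because $\Lambda$ commutes with $T(t)$. Hence \eqref{eq:first} and \eqref{eq:second} give
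\[
|\Re\langle L_Qg,\rho(\Lambda)g\rangle|\leq C\|g\|_\rho^2 .
\]
By Theorem \ref{thm:tag}, $D(L_Q)$ is a core for $G$. So the inequality extends to $G$, and Gronwall's lemma yields $\|S(t)g\|_\rho\leq\ee^{C|t|}\|g\|_\rho$. This holds first for $g\in D(G)$, and then for all $g\in Y$ by density. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:gle}
For $g\in Y\cap D(\Lambda^{1/2})$ the Dyson identity
\begin{equation}\label{eq:dyson}
S(t)g=T(t)g+\int_0^tT(t-r)BS(r)g\,\dd r
\end{equation}
holds, with a Bochner integral in $\mathrm L^2(\mu)$. Define the noise $F^+_j(t):=S(t)F_j$ and the memory kernel $\mathcal K_{ij}(t,v):=\EE[F_iF_j^+(t)\mid v_1=v]$. Then the velocity of the tagged particle satisfies
\[
m_1\dot v_1^j(t)=-\int_0^t\sum_{i=1}^d\Bigl(\Bigl(v^i-\frac1{m_1}\frac\partial{\partial v^i}\Bigr)\mathcal K_{ij}\Bigr)\bigl(r,v_1(t-r)\bigr)\,\dd r+F_j^+(t)
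\]
in $\mathrm L^2(\mu)$ for every $t\geq0$. The noise has conditional mean zero given $(q_1,v_1)$, and its covariance depends only on time differences.
\end{theorem}

\begin{proof}
The space $D(L)\cap D(\Lambda^{1/2})$ is dense in $X_0$ and invariant under $T(t)$. Let $f$ belong to it. Lemma \ref{lem:bin} and the bound $\EE[(1+b_n)^{-1}]\leq(a(1+n))^{-1}$ give, by duality,
\[
\sum_n(1+n)\|(Pf)_n\|^2\leq a^{-1}\|(1+\Lambda)^{1/2}f\|^2 .
\]
Hence $Pf\in D(L)$, $\|LPf\|\leq C\|(1+\Lambda)^{1/2}f\|$, and $Qf\in D(L_Q)$. For $g\in D(G)$ it follows that
\[
\frac\dd{\dd r}\langle S(r)g,T(r-t)f\rangle=\langle S(r)g,(L-LQ)T(r-t)f\rangle=\langle S(r)g,LPT(r-t)f\rangle .
\]
After integration over $[0,t]$ this identity extends to all $g\in Y$ by density.

If $g\in D(\Lambda^{1/2})$, the right-hand side equals $\langle BS(r)g,T(r-t)f\rangle$, as one sees by approximating $PT(r-t)f$ by its Hermite sums. By Proposition \ref{prop:reg} the function $r\mapsto BS(r)g$ is locally bounded. Its Hermite coefficients are continuous, so it is weakly continuous and locally Bochner integrable. This proves \eqref{eq:dyson}.

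Now take $g=F_j$, and use $m_1\dot v_1^j(t)=T(t)F_j$ together with \eqref{eq:B}. This gives the equation for $v_1$. The assertions about the noise hold because $(S(t))_{t\in\RR}$ is a unitary group on $Y$.
\end{proof}

\end{document}
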